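\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\TD}{\mathbf{T}}
\newcommand{\KK}{\mathbf{k}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}

\begin{document}

\title[Root vectors for tori of codimension two]{Root vectors of the affine Cremona group\\ for tori of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification}: 14R10, 14R20, 13N15, 14E30.\\
{\it Key words}: affine Cremona group, root vector, locally nilpotent derivation, local slice construction.}

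\begin{abstract}
Let $\TD$ be a diagonal torus of dimension $n-2$ acting on $\AF^n$, with arbitrary weights. We prove that the root vectors of $\Aut(\AF^n)$ with respect to $\TD$ are precisely the derivations obtained from the partial derivatives by homogeneous local slice constructions. When $\TD$ preserves the volume, we describe them by monomial substitutions. This extends Liendo's classification in dimension $n-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero, let $B=\KK[x_1,\ldots,x_n]$ with $n\geq3$, and let $\AF^n=\spec B$. We write $\Aut^*(\AF^n)$ for the group of automorphisms of Jacobian one. A \emph{diagonal torus} is a subtorus $\TD$ of the group of diagonal automorphisms. It grades $B$ by its character lattice $M$. Following Popov \cite{Pop05}, a \emph{root vector} with respect to $\TD$ is a non-zero locally nilpotent derivation (LND) of $B$ that is an eigenvector for conjugation by $\TD$, that is, a homogeneous LND. Its eigencharacter, which we allow to be trivial, is a \emph{root}.

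Liendo \cite{Lie11} proved that the root vectors for the diagonal torus of dimension $n-1$ in $\Aut^*(\AF^n)$ are the derivations $\lambda\mathbf{x}^{\alpha}\partial/\partial x_i$ with $\alpha_i=0$. The other tori of dimension $n-1$ are covered by \cite{Lie10a}. Kotenkova \cite{Kot14} showed that the roots of any diagonal torus are restrictions of those of the full diagonal torus. Root vectors for smaller tori are much less understood. Those that annihilate all $\TD$-invariant rational functions are described in \cite{Lie10b}. For $n=3$ and a one-dimensional torus with positive weights, the classification is due to Daigle and Russell \cite{DR01,Dai07}, and it includes derivations that annihilate no variable.

In this note we treat all diagonal tori of dimension $n-2$, for every $n$. The answer uses a homogeneous version of Freudenburg's local slice construction \cite{Fre97}, in the form given to it by Daigle \cite{Dai04}. Let $\partial$ be a root vector. Let $h_1,\ldots,h_{n-2},f\in\ker\partial$ and $r,g\in B$ be homogeneous, put $K=\KK(h_1,\ldots,h_{n-2})$, and assume that
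\begin{equation}\label{triple}
KB=K[f,r,g],\qquad fg=P(r),
\end{equation}
where $P$ is a non-constant polynomial over $K$. Then $\ker\partial=B\cap K[f]$. The $K$-derivation $\theta$ of $KB$ given by
$$\theta(g)=0,\qquad \theta(r)=g,\qquad \theta(f)=P'(r)$$
is locally nilpotent. The root vectors with kernel $B\cap K[g]$ are the non-zero homogeneous derivations $c\,\theta$, $c\in K[g]$, that map $B$ into $B$. We say that they are obtained from $\partial$ by a \emph{homogeneous local slice construction}.

\begin{theorem}\label{main}
Let $\TD$ be a diagonal torus of dimension $n-2$. The root vectors with respect to $\TD$ are exactly the derivations obtained from the partial derivatives by finitely many homogeneous local slice constructions.
\end{theorem}

The case of three variables with positive weights belongs to the works of Daigle and Russell cited above. Our proof does not use their classification.

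Inside $\Aut^*(\AF^n)$ there is a simpler description. Start from $\mathbf{y}=(x_1,\ldots,x_n)$ with no index marked as frozen, and allow two operations:
\begin{enumerate}
\item freeze an index;
\item for a non-frozen index $i$, replace $y_i$ by $y_i+\lambda\mathbf{y}^{\alpha}$, where $\lambda\in\KK$, $\alpha\in\ZZ^n$, $\alpha_i=0$, $\alpha_j\geq0$ for all non-frozen $j$, and $\deg\mathbf{y}^{\alpha}=\deg y_i$.
\end{enumerate}

\begin{theorem}\label{volume}
Let $\TD\subset\Aut^*(\AF^n)$ be a diagonal torus of dimension $n-2$. The root vectors with respect to $\TD$ are exactly the non-zero derivations of $B$ of the form
$$c\cdot\frac{\partial}{\partial y_i}\,,$$
where $\mathbf{y}$ is obtained by finitely many of these operations without freezing $i$, and $c$ is a homogeneous Laurent polynomial in the $y_j$, $j\neq i$.
\end{theorem}

We make no claim about tori of dimension $n-3$. For $n=3$ that problem is the classification of all LNDs in three variables.

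\section{Proof of Theorem~\ref{main}}

We translate root vectors into cylinders in a toric surface and connect these cylinders by a log Sarkisov program. Most of the work lies in carrying a cylinder across a single link.

\subsection{Linked kernels}

We use the basic properties of a non-zero LND $\partial$ from \cite{Fre06}. Its kernel is factorially closed and algebraically closed in $B$, and has transcendence degree $n-1$. If $b$ divides $\partial b$, then $\partial b=0$. The function $\deg_\partial b=\max\{k\mid\partial^kb\neq0\}$ is a degree function. The LNDs with a given kernel are the multiples of one irreducible LND by elements of that kernel.

A \emph{prime} is a homogeneous irreducible polynomial, up to a scalar. The kernel of a root vector is generated by the primes it contains. We say that $\partial$ \emph{moves} $x_i$ if $\partial x_i\neq0$. The next lemma is well known, cf.\ \cite{Kot14}.

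\begin{lemma}\label{newton}
Let $\partial$ be a non-zero LND of $B$, or of a ring obtained from $B$ by inverting some of the $x_j$. Write $\partial=\sum_{e\in\ZZ^n}\partial_e$ and let $\Pi$ be the convex hull of $\{e\mid\partial_e\neq0\}$. At each vertex of $\Pi$, exactly one non-inverted variable $x_i$ has $e_i<0$, and then $e_i=-1$. The variables arising in this way are exactly those moved by $\partial$.
\end{lemma}

\begin{proof}
The part of $\partial$ supported on a face of $\Pi$ is an LND. At a vertex it has the form $\mathbf{x}^e\sum c_jx_j\partial/\partial x_j$. It moves some $x_i$, and this variable cannot divide its image. Hence $x_i$ is not inverted, $e_i=-1$, and $e_j\geq0$ for the other non-inverted variables. If $e_i\geq0$ on all of $\Pi$, then $x_i$ divides $\partial x_i$, so $\partial x_i=0$.
\end{proof}

In particular, a root vector for a diagonal torus of dimension $n-1$ moves at most two variables, since $\dim\Pi\leq1$.

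From now on $\dim\TD=n-2$. A \emph{frame} is a set of $n-2$ of the variables, or a set of $n-2$ primes with linearly independent degrees. Two root vectors are \emph{linked} if their kernels contain a common frame. A root vector is \emph{good} if a finite chain of links joins it to a partial derivative. For instance, a root vector that moves at most two variables is good. By the following lemma, it suffices to prove that every root vector is good.

\begin{lemma}\label{daigle}
If two linked root vectors $\partial,\partial'$ have different kernels, then they are joined by finitely many homogeneous local slice constructions.
\end{lemma}

\begin{proof}
We may assume that $\partial$ is irreducible. Let $A,A'$ be the kernels, let $\mathbf{h}$ be a common frame and put $K=\KK(\mathbf{h})$. The ring $A\cap A'$ has transcendence degree $n-2$ and is generated by primes. A prime outside a frame is transcendental over that frame, so $A\cap A'=\KK[\mathbf{h}]$. Thus the Makar-Limanov invariant of $KB$, the intersection of the kernels of its LNDs, is $K$.

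We use two theorems of Daigle. By \cite{Dai08}, a localization of a polynomial ring whose Makar-Limanov invariant is a field $K$, over which it has transcendence degree two, has a presentation \eqref{triple}. We call the generators $(f,r,g)$, homogeneous or not, a \emph{triple}, and we call $K[g]$ an \emph{exchange} of $K[f]$. By \cite{Dai03}, the group generated by the transposition of $f,g$ and by the maps
$$(f,r,g)\mapsto(f,\,r+fq(f),\,g_q),\qquad g_q=P\bigl(r+fq(f)\bigr)/f,\quad q\in K[z],$$
acts transitively on the kernels of the non-zero LNDs of $KB$. So any two such kernels are joined by exchanges.

Let $e=\deg P$. Since $KB$ is smooth, $P$ is square-free. The irreducible LND with kernel $K[f]$ is therefore $r\mapsto f$, $g\mapsto P'(r)$. The elements $r^jg^i$, $0\leq j<e$, form a $K[f]$-basis of $KB$ and have distinct degrees $j+ie$ for this LND. It follows that its image meets $K[f]$ in $fK[f]$ if $e\geq2$, and in $K[f]$ if $e=1$. It also follows that the exchanges of $K[f]$ are exactly the rings $K[g_q]$.

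Put $\delta=\deg_{\partial'}$ and $\delta(K[f])=\delta(f)$. We claim that $\delta$ increases strictly along a shortest chain of exchanges from $KA'$ to $KA$. This is clear at the first step. Let $K[g],K[f],K[g_q]$ be consecutive, with $\delta(g)<\delta(f)$, and put $k=1+\deg q$. Here $q\neq0$ by minimality. We have $e\delta(r)<2\delta(f)$. So if $ek\geq3$, then $\delta(g_q)=(ek-1)\delta(f)>\delta(f)$.

If $ek\leq2$, the chain can be shortened. For $e=1$ we may take $P=z$, and then $g_q=g+q(f)$ with $\deg q\leq1$. For $e=2$ we may take $P=z^2-c$, and then $q\in K^*$ and $gg_q=(g+qr)^2-q^2c$. In both cases $K[g_q]$ equals $K[g]$ or is an exchange of it. This proves the claim.

Hence there is a triple with $KA=K[f]$ and $\delta(g)<\delta(f)$. We make it homogeneous. After clearing denominators we may pass to homogeneous components, which does not increase $\delta$. The components of $f$ lie in $Kf+K$. If $e\geq2$ they lie in $Kf$, because $A\cap\partial B$ is graded. So we may assume that $f$ is homogeneous.

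If $e=1$, replace $g$ by a component whose image under $\partial$ is in $K^*$, and take $r=fg$. If $e\geq2$, replace $r$ by a component whose image is in $K^*f$. This component lies in $K^*r+K[f]$, so it is again part of a triple, and $\delta(g)=e\delta(r)-\delta(f)$ has not increased. The line $Kg$ is determined by $f$ and $r$. It is therefore $\TD$-stable and has a homogeneous generator in $B$. We conclude by induction on $\delta(f)$.
\end{proof}

\subsection{Cylinders}

Write $M=\ZZ^n/\Lambda$, so that $\Lambda$ has rank two. Let $v_i\in\Lambda^\vee$ be the restriction of the $i$-th coordinate. Fix a non-empty set $I$ of indices such that the $v_i$, $i\in I$, are non-zero and span distinct rays. Let $V$ be the smooth toric surface whose fan consists of these rays. It is the geometric quotient by $\TD$ of
$$X=\{x_j\neq0\text{ for all }j\notin I,\text{ and at most one }x_i\text{ vanishes}\}\subset\AF^n.$$
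All stabilizers on $X$ are finite. The quotient map is a principal bundle outside the divisors $x_i=0$ with $v_i$ non-primitive. The curves of $V$ correspond to the primes other than the $x_j$, $j\notin I$.

Let $Z_0\supset V$ be a smooth projective toric surface whose fan contains the rays of $\pm v_i$, $i\in I$, and in which the closures $D_i$ of the curves $x_i=0$ are pairwise disjoint.

The surfaces below are normal and have function field $\KK(V)$. We identify their curves with divisorial valuations of this field, which we call \emph{divisors}. A divisor is \emph{inner} if it is a curve of $V$, and \emph{outer} otherwise. We denote by $\Delta_Y$ the sum of the outer curves of a surface $Y$. Up to finitely many points, $Y\setminus\Delta_Y$ is an open subset of $V$. Note that $\Delta_{Z_0}=Z_0\setminus V$ is a disjoint union of chains of rational curves.

A \emph{cylinder} is an open subset $C\times\AF^1$, where the curve $C$ may be shrunk at will. It determines a rational fibration over $\PP^1$ and a \emph{section at infinity} $S=C\times\{\infty\}$. All other horizontal divisors lie on the cylinder. A root vector is \emph{attached} to a cylinder in $V$ if the primes in its kernel are the $x_j$, $j\notin I$, and those whose curve misses the general line $\{c\}\times\AF^1$.

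Every cylinder over which the quotient map is a principal bundle has an attached root vector. Indeed, after shrinking $C$, its preimage is $\TD\times C\times\AF^1=\spec B_a$ with $a$ homogeneous, and we multiply the derivative along $\AF^1$ by a power of $a$.

\begin{remark}\label{complete}
Suppose that the general fibre of a $\PP^1$-fibration is a complete curve in $V$. This holds for a cylinder whose section at infinity is inner. Then the fibration is a morphism on $Z_0$, hence is toric, and its general fibre meets exactly two toric curves. A root vector attached to a cylinder with this fibration moves at most two variables, so it is good.
\end{remark}

\begin{lemma}\label{frame}
Let $U$ be a surface with only inner curves and with torsion class group. Then the set $\Sigma$ of primes having no curve on $U$ contains a frame. Hence all root vectors attached to cylinders in $U$ are linked.
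\end{lemma}

\begin{proof}
Let $p\notin\Sigma$ be a prime. A positive multiple of its curve is the divisor on $U$ of a rational function. This function has degree zero, and it is a positive power of $p$ times a Laurent monomial in $\Sigma$. So the degrees of the elements of $\Sigma$ span $M\otimes\QQ$.
\end{proof}

\begin{lemma}\label{reduction}
Let $\partial$ be a root vector that moves at least three variables. Then $I$ can be chosen so that all $v_i$, $i\in I$, are primitive, and $\partial$ is equal or linked to a root vector attached to a cylinder in $V$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices of the moved variables. The polygon $\Pi$ is parallel to $\Lambda$. By Lemma~\ref{newton}, the $v_i$, $i\in I$, attain their minima on disjoint faces of $\Pi$. So they are non-zero and span distinct rays.

Let $A=\ker\partial$ and choose a homogeneous $r$ with $\partial r\in A\setminus\{0\}$. We have $B_a=A_a[r]$ for every non-zero multiple $a\in A$ of $\partial r$. Choose $a$ homogeneous, so that $\spec B_a\subset X$ and $A_a=A_0[M']$ with $A_0$ of degree zero and $M'$ a subgroup of $M$. The first condition can be met because a subset of codimension two does not dominate $\spec A_a$.

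The stabilizer along $r=0$ is dual to the cyclic group $M/M'$, which therefore has finite order $d$. The image of $\spec B_a$ in $V$ is the cylinder $\spec A_0[t]$, where $t$ is $r^d$ times a unit, and $\partial$ is attached to it. If $d=1$, then $\TD$ acts freely on $\spec B_a$. All $v_i$, $i\in I$, are then primitive and we are done.

If $d>1$, then exactly one $v_i$, $i\in I$, is non-primitive, and $D_i$ is the section $t=0$. By Remark~\ref{complete}, $S$ is outer. Blow up $Z_0$ at the successive centres of $S$ until $S$ appears, and then blow up $S\cap D_i$ if it is non-empty. On the resulting surface $Z$ the fibration is a morphism, with disjoint sections $S$ and $D_i$. The divisor $\Delta_Z+D_i$ has simple normal crossings and no cycles. The curve $S$ has at most two neighbours in it, which we place in the fibres over $0$ and $\infty$.

Each of these two fibres contains a chain joining $S$ to $D_i$. As there are no cycles, one of the two chains contains an inner curve $\Gamma$. Contract the two fibres onto these chains. Contract every other fibre onto its component meeting $S$, which is inner. The result is a toric surface, for another torus, whose boundary consists of $S$, $D_i$ and the two chains.

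Let $U$ be the union of its open orbit with the one-dimensional orbits in $D_i$ and $\Gamma$. It has only inner curves and finite class group, and it contains the cylinder of $\partial$. It also contains the cylinder $U\setminus D_i\simeq(\AF^1\setminus\{0\})\times\AF^1$, over which the quotient map is a principal bundle. We apply Lemma~\ref{frame} and remove $i$ from $I$.
\end{proof}

From now on the $v_i$, $i\in I$, are primitive. We call a cylinder in $V$ \emph{good} if its attached root vectors are good. It remains to prove that all cylinders are good.

\subsection{Models and their ends}

We use the minimal model program (MMP) for dlt surface pairs, see \cite{KM98}. A \emph{model} is a projective surface $Y$ such that $(Y,\Delta_Y)$ is dlt and every component of $\Delta_Y$ is a $\PP^1$ containing at most two \emph{special points}, that is, singular points of $Y$ or of $\Delta_Y$. A model is \emph{Fano} if $-(K_Y+\Delta_Y)$ is ample, or if it is nef and big and $\Delta_Y$ has at most one component. The \emph{rank} of a model is its Picard number.

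A Fano model is of Fano type. Its nef cone is therefore rational polyhedral and its nef divisors are semiample. The divisor $\Delta_Y$ is connected, by Kawamata--Viehweg vanishing. By adjunction it is zero, or irreducible, or the union of two curves meeting once.

An MMP step for $K_Y+\Delta_Y$ takes models to models, and any birational contraction $\pi\colon Y\to Y'$ of a Fano model is a Fano model. Indeed, in both cases $K_Y+\Delta_Y-\pi^*(K_{Y'}+\Delta_{Y'})$ is effective. It contains every contracted curve on which $K_Y+\Delta_Y$ is negative, including the contracted components of $\Delta_Y$. So the new pair is dlt. Moreover, the different on a remaining boundary component, whose support is the set of its special points, can only decrease.

We describe chains as in toric geometry. Let $C_1,\ldots,C_l$ be a chain of smooth rational curves in the smooth locus of a projective surface. Extend it by a transversal smooth germ at each end. Choose $u_0,\ldots,u_{l+1}=u_\infty$ in $\ZZ^2$ with
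$$\det(u_j,u_{j+1})=1,\qquad u_{j-1}+u_{j+1}=-C_j^2\,u_j .$$
This fan may wind around the origin. Blowing up nodes of the extended chain subdivides it, so each rational ray strictly between $u_0$ and $u_\infty$ is a divisor. If two rays make an angle smaller than $\pi$, the curves strictly between them contract to a cyclic quotient point, whose order is the determinant of the primitive generators. If the angle is $\pi$, these curves form a fibre of a $\PP^1$-fibration.

If the chain supports a divisor of positive square, the total angle exceeds $\pi$. Then the curves between $u_0$ and $-u_0$ form a fibre, $-u_0$ is a section, and the rest of the chain is vertical. So the complement of the chain contains a cylinder with section at infinity $-u_0$. This argument goes back to Gizatullin \cite{Giz71}.

In particular, if $Y$ is a Fano model of rank one with $\Delta_Y\neq0$, then $Y\setminus\Delta_Y$ contains a cylinder. By Lemma~\ref{frame}, either all its cylinders are good or none is.

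An \emph{end} is one of the following.
\begin{enumerate}
\item A Fano model $Y$ of rank one. It is \emph{good} if $\Delta_Y=0$ or if the cylinders in $Y\setminus\Delta_Y$ are good.
\item A $\PP^1$-fibration on a projective surface $Y$, with general fibre $F$ and $\Delta_Y\cdot F\leq1$, up to birational change of $Y$ over the base. It is \emph{good} if $\Delta_Y\cdot F=0$ or if the cylinder obtained by removing the outer section is good.
\end{enumerate}
Two ends or cylinders are \emph{equivalent} if both are good or neither is. Each extremal ray of the nef cone of a Fano model defines an end.

\subsection{The ends of a Fano model}

\begin{lemma}\label{fano}
All ends of a Fano model $Y$ are equivalent.
\end{lemma}

\begin{proof}
The graph of a polytope is connected, and a two-dimensional face of $\Nef(Y)$ is the nef cone of a contraction of rank two. So we may assume that $Y$ has rank two. Any fibration on $Y$ then has irreducible fibres. If $\Delta_Y=0$, both ends are good.

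Suppose that $\Delta_Y=E_1+E_2$. This divisor is not contained in a fibre, so both ends are represented by cylinders in $Y\setminus\Delta_Y$. If $E_1,E_2$ are numerically independent, Lemma~\ref{frame} applies. Otherwise $Y\setminus\Delta_Y$ has a non-constant unit, which is constant on the lines of both cylinders. The two cylinders then have the same fibration. Their sections at infinity are either equal or both inner, and in the latter case Remark~\ref{complete} applies.

There remains the case where $\Delta_Y=E$ is irreducible. We keep $Y^\circ=Y\setminus E$ fixed and vary its boundary curve, in the spirit of \cite{DL15}.

\smallskip
\emph{Step 1: the surfaces $Y_\nu$.} Resolving the singular points on $E$ gives a chain, with vectors $u_0,\ldots,u_\infty$. For a primitive vector $\nu$ put
$$m_0=\det(u_0,\nu),\qquad m_1=\det(\nu,u_\infty),\qquad\gamma=-\det(u_0,u_\infty).$$
The vector of $E$ lies in the open cone $\omega=\{m_0>0,\ m_1>0\}$. For $\nu\in\omega$, extract $\nu$ and contract the chains on both sides of it. We obtain a projective $\QQ$-factorial surface $Y_\nu=Y^\circ\cup E_\nu$ of rank two. With $L_\nu=K_{Y_\nu}+E_\nu$, the toric formulas give
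$$E_\nu^2=\frac{\gamma}{m_0m_1},\qquad L_\nu\cdot E_\nu=-\frac1{m_0}-\frac1{m_1}\,.$$
If $\gamma\neq0$, the projection of $L_\nu$ to $E_\nu^\perp$ is the projection of the canonical class to the orthogonal complement of the whole chain. Its square $c$ does not depend on $\nu$. Therefore
\begin{equation}\label{vol}
L_\nu^2=c+\frac{(m_0+m_1)^2}{\gamma\,m_0m_1}\,.
\end{equation}

Call a curve $\Gamma\subset Y^\circ$ \emph{admissible} if $Y^\circ\setminus\Gamma$ has torsion class group and contains a cylinder. By Lemma~\ref{frame} these cylinders are all equivalent, and we extend the words good and equivalent to $\Gamma$. We write $\Gamma_\nu$ for the closure of $\Gamma$ in $Y_\nu$.

Let $u,u'$ be adjacent rays of a regular subdivision, such that $\Gamma$ misses the node of the curves $u,u'$. Contract the rest of the chain. In terms of intersection numbers on the resulting surface, for $\nu=au+bu'$ we have
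\begin{equation}\label{self}
\Gamma_\nu^2=\Gamma^2+\frac{(\Gamma\cdot u)^2}{a/b-u^2}+\frac{(\Gamma\cdot u')^2}{b/a-u'^2}\,.
\end{equation}
The complement of a cylinder contains no cycle of curves. So an admissible $\Gamma$ meets at most one of $u,u'$. Hence $\Gamma_\nu^2$ is a continuous, piecewise fractional linear function of the slope of $\nu$, with rational coefficients.

Call $\nu\in\omega$ a \emph{wall} if $Y_\nu$ has a $\PP^1$-fibration with section $E_\nu$. Choose a side of a wall $u$, and let $\Gamma$ be the fibre through the point of $E_u$ over which that side lies. It is admissible and equivalent to the cylinder of the fibration. For $u'$ on that side, we have $\Gamma\cdot u=0$ and $\Gamma\cdot u'>0$ in \eqref{self}. Since $\Gamma_u^2=0$, we get $\Gamma_\nu^2<0$ for all $\nu$ close to $u$ on the chosen side.

If $\gamma\leq0$, one end of $Y$ contracts $E$ or has $E$ as a fibre, and is good by definition. Every other end either contracts a negative curve $\Gamma\neq E$, which is admissible, or makes $E$ a wall. We study these other ends.

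\smallskip
\emph{Step 2: moving $\nu$ when $\gamma\neq0$.} By symmetry, assume that $m_0\leq m_1$ at $E$. Starting from $E$, move $\nu$ towards $-u_0$ if $\gamma>0$, and up to the ray $m_0=m_1$ if $\gamma<0$. By \eqref{vol}, $L_\nu^2$ increases along this path, so $L_\nu^2\geq(K_Y+E)^2>0$. Moreover $L_\nu$ is negative on some nef class: on $E_\nu$ if $\gamma>0$, and on a fixed ample class of the contraction of $E$ if $\gamma<0$. By the Hodge index theorem, $L_\nu$ is negative on all non-zero nef classes.

Suppose that $\Gamma_\nu^2=0$ at a point of the path. Then $L_\nu\cdot\Gamma_\nu<0$. By Riemann--Roch, $\Gamma_\nu$ supports a fibre of a $\PP^1$-fibration with $E_\nu\cdot F\leq1$. Since $E_\nu^2\neq0$, we have $E_\nu\cdot F=1$, and $\nu$ is a wall.

The path contains only finitely many walls. Indeed, at a wall we express $L_\nu$ in the basis $E_\nu,F$ and find
$$L_\nu^2=\frac2{m_0}+\frac2{m_1}-\frac{\gamma}{m_0m_1}\leq\frac{4+|\gamma|}{m_0}\,.$$
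This bounds $m_0$. The ratio $m_1/m_0$ is bounded by its initial value if $\gamma<0$, and by this inequality and \eqref{vol} if $\gamma>0$.

Now follow the negative admissible curve given by our end, until its square first vanishes. This happens at a rational ray, hence at a wall, whose cylinder is equivalent to the curve. By Step 1 we can continue past the wall with an equivalent negative curve. After finitely many such changes we reach the end of the path.

\smallskip
\emph{Step 3: the case $\gamma>0$.} The last curve $\Gamma$ has $\Gamma_\nu^2<0$ for all $\nu$ close to $-u_0$. Apply \eqref{self} with $u'=-u_0$. Here $u$ is a fibre of the fibration with section $-u_0$, so $u^2=0$. Letting $a/b\to0$ gives $\Gamma\cdot u=0$. Thus $\Gamma$ is vertical, and the cylinder with section $-u_0$ lies in $Y^\circ\setminus\Gamma$. Both ends of $Y$ are equivalent to this cylinder.

\smallskip
\emph{Step 4: the case $\gamma<0$.} Contract $E$ to a point $o$ of a surface $Y'$ of rank one. All curves of $Y'$ are inner, so $Z_0\to Y'$ is a morphism. It contracts only negative, hence toric, curves. So $Y'$ is toric. At the ray $\nu$ with $m_0=m_1$, our end is equivalent to an admissible curve $\Gamma$ with $\Gamma_\nu^2\leq0$. We claim that $\Gamma$ can be chosen so that its closure in $Y'$ is stable under a one-dimensional subtorus.

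Suppose first that $o$ is singular. The first curve of its minimal resolution has $m_0=1$ and the last has $m_1=1$. So $\nu$ lies between them and $Y_\nu$ is toric. If $\Gamma_\nu$ is negative, it is toric. Otherwise it is a fibre of a toric fibration, and we replace it by a toric fibre.

Suppose now that $o$ is smooth, so that $Y_\nu$ is the blow-up of $o$. If $\Gamma_\nu^2=0$, a general fibre maps to a smooth rational curve of square one in the smooth locus of $Y'$. Then $Y'=\PP^2$, and we replace $\Gamma$ by the line joining $o$ to a torus-fixed point different from $o$.

If $\Gamma_\nu^2<0$, we may assume that $\Gamma$ is not toric. Its closure passes through $o$, since $Y'$ has rank one. It has a single tangent line there, since $\Gamma_\nu\cup E_\nu$ has no cycle. Let $\psi$ be its equation in the open torus. Let $\xi\neq0$ be an element of the Lie algebra of the torus whose value at $o$ lies in the tangent line. Applying $\xi$ to a local equation of $\Gamma$ does not lower its multiplicity at $o$, and $\xi$ is tangent to the toric curves. Hence $\xi\psi/\psi$ has no poles on $Y_\nu$ outside $\Gamma_\nu$. As $\Gamma_\nu^2<0$, this function is constant. So the exponents of $\psi$ lie on a line, and the claim follows.

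The primes having no curve on $Y^\circ\setminus\Gamma$ are variables and the prime of $\Gamma$. By the claim, they are homogeneous for a diagonal torus $\TD'\supset\TD$ of dimension $n-1$. Let $\partial$ be attached to a cylinder in $Y^\circ\setminus\Gamma$. An extreme $\TD'$-homogeneous component of $\partial$ is a root vector that annihilates these primes. It is linked to $\partial$ by Lemma~\ref{frame}, and it moves at most two variables. So our end is good.

\smallskip
\emph{Step 5: the case $\gamma=0$.} By Step 1, our end is equivalent to an admissible $\Gamma$ with $\Gamma_\nu^2<0$ for some $\nu$. The curve $E_\nu$ is a fibre of a $\PP^1$-fibration $\varphi$ with irreducible fibres, so $\Gamma$ is horizontal. By Remark~\ref{complete}, $\varphi$ is toric on $Z_0$. Over the complement of $\varphi(E_\nu)$, the surface $Y_\nu$ is a toric contraction of $Z_0$. Thus $(Y_\nu,F_{\mathrm{red}})$ is plt for every fibre $F$, including $E_\nu$.

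Take a Galois base change that removes the multiplicities of the fibres, and normalize. The new fibres are reduced and plt, hence smooth, by \cite[5.20, 5.51]{KM98}. So we obtain a $\PP^1$-bundle. The preimage of $\Gamma_\nu$ has negative square, and its components are conjugate. A $\PP^1$-bundle in characteristic zero has at most one negative curve, and this curve is a section. Hence $\Gamma_\nu$ is a section of $\varphi$. So $\varphi$ defines a cylinder in $Y^\circ\setminus\Gamma$, which is good by Remark~\ref{complete}.
\end{proof}

\subsection{The ends of a smooth model}

Let $Z$ be a smooth model and put $L=K_Z+\Delta_Z$. An end that is a fibration \emph{belongs} to $Z$ if it is a morphism on $Z$. An end $Y$ of rank one \emph{belongs} to $Z$ if $\pi\colon Z\to Y$ is a morphism, the divisor $L-\pi^*(K_Y+\Delta_Y)$ is effective, and either this divisor contains all exceptional curves or $\Delta_Y$ is irreducible. If some end belongs to $Z$, then $L$ is negative on a nef class, so it is not pseudo-effective. The next proof adapts to surfaces the approach of Hacon and McKernan to the Sarkisov program \cite{HM13}.

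\begin{lemma}\label{sarkisov}
All ends that belong to a smooth model $Z$ are equivalent.
\end{lemma}

\begin{proof}
Consider the real ample classes on $Z$, together with the classes $H_Y=-\pi^*(K_Y+\Delta_Y)$ for the ends $Y$ of rank one that belong to $Z$. This is a connected set of nef and big classes. Rescale each class $H$ so that $L+H$ lies on the boundary of the pseudo-effective cone. The rescaling is continuous and fixes the $H_Y$. We obtain a connected set $\mathcal{C}$. For $H\in\mathcal{C}$, let $\mathcal{N}(H)$ be the face of $\Nef(Z)$ orthogonal to $L+H$.

Run the $(L+H)$-MMP $\rho\colon Z\to W$. Its steps are $L$-negative, so $W$ is a model. We have $L+H=\rho^*Q+G$, where $Q$ is nef and not big, and $G$ is effective with support the exceptional locus. There are two possibilities.

If $Q\equiv0$, then $W$ is Fano and $\mathcal{N}(H)=\rho^*\Nef(W)$. This is the case for $H=H_Y$, where $\rho$ contracts exactly the support of $L-\pi^*(K_Y+\Delta_Y)$. Then $Y$ is an end of $W$.

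If $Q\not\equiv0$, then $H$ is ample. By the base point free theorem \cite[3.9.1]{BCHM}, $Q\equiv cF$ with $c>0$ and $F$ the fibre of a fibration. As $L\cdot F<0$, this fibration is an end, and $\mathcal{N}(H)$ is the ray of $F$.

In both cases the extremal rays of $\mathcal{N}(H)$ define ends, which are equivalent by Lemma~\ref{fano}. Every fibration belonging to $Z$ occurs in this way: take $H=H_1+kF$ with $H_1$ ample, $(L+H_1)\cdot F=0$ and $k\gg0$. Since $\mathcal{C}$ is connected, it suffices to show that $\mathcal{N}(H')\subset\mathcal{N}(H)$ for $H'\in\mathcal{C}$ close to $H$.

For such $H'$ we have $L+H'=\rho^*Q'+G'$. Here $G'$ is effective with the same support as $G$, and $Q'$ is pseudo-effective and close to $Q$. So $\mathcal{N}(H')\subset\rho^*\Nef(W)$, which settles the first case.

In the second case $Q'\cdot F\geq0$. Thus $Q'-cF$ is a non-negative multiple of a fixed ample class plus a small class in $F^\perp$. The components of the fibres span $F^\perp$, and $F$ is interior to the cone they generate. Hence $Q'-\frac c2F$ is pseudo-effective, and $\mathcal{N}(H')$ is orthogonal to $F$. By the Hodge index theorem it lies in the ray of $F$.
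\end{proof}

\subsection{Removing the branch points}

Let $\nu$ be an outer divisor. Blow up its successive centres, starting from $Z_0$, until it appears:
$$Z=Z_k\to\cdots\to Z_1\to Z_0 .$$
The divisor $\Delta_Z$ has simple normal crossings and no cycles. Each of its components has at most three neighbours, and $\nu$ has at most two. Let $b(\nu)$ be the number of \emph{branching} components, those with three neighbours.

\begin{proof}[Proof of Theorem~\ref{main}]
Say that an end is \emph{based at} $\nu$ if it is a fibration with outer section $\nu$, or if it is a model $Y$ of rank one with $\Delta_Y=\nu$ such that $(Y,\Delta_Y)$ has log discrepancy at least one at every inner divisor. By Lemmas~\ref{daigle} and~\ref{reduction} and Remark~\ref{complete}, it suffices to prove that such ends are good. We use induction on $b(\nu)$.

Define a smooth surface $\bar Y$ and a chain $\bar R\subset\bar Y$ as follows. In the rank one case, $\bar Y$ is the minimal resolution of $Y$ and $\bar R$ is the preimage of $\nu$. In the fibration case, the fibration is a morphism on $Z$, and $\bar Y$ is obtained by contracting the fibre components that miss $\nu$. Then $\bar R$ is the union of $\nu$ and the fibres that contained its neighbours in $\Delta_Z$. In both cases $Z\to\bar Y$ is a morphism, and our end belongs to every smooth model between $Z$ and $\bar Y$.

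If $b(\nu)=0$, then $Z$ is a model. For $i\in I$, the toric fibration with sections $\pm v_i$ also belongs to $Z$. It is good, since a root vector attached to it moves at most two variables. So Lemma~\ref{sarkisov} applies.

Let $b(\nu)>0$. The preimage $R\subset Z$ of $\bar R$ is a tree, and it contains every connected component of $\Delta_Z$ that it meets. A \emph{branch} at a component $G\neq\nu$ is a connected component of $R-G$ not containing $\nu$. All branches at $G$, except at most one, can be contracted over $\bar Y$ to points where the surface and the image of $R$ are smooth. Indeed, on the smallest blow-up of $\bar Y$ on which $G$ appears, it has at most two neighbours in the preimage of $\bar R$, and one of them lies in the direction of $\nu$.

Let $Z_{j+1}\to Z_j$ be the last blow-up that creates a branching component $G$. Its centre is a smooth point of $\Delta_{Z_j}$, whose preimage in $Z$ is a chain $\Theta$ containing $\nu$. The two neighbours of $G$ in $\Delta_Z-\Theta$ lie in different branches. Contract one of these branches. Follow $\Delta_Z$ in the other to the next branching component, if there is one, and repeat.

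This gives a smooth model $Z'$ between $Z$ and $\bar Y$. Contracting $\Theta$ gives another smooth model $Z''$. It is obtained from $Z_j$ by contracting curves to smooth points of $\Delta_{Z''}$.

The divisor $K_{Z'}+\Delta_{Z'}$ is the pull-back of $K_{Z''}+\Delta_{Z''}$ plus an effective divisor with support $\Theta$. So $K_{Z''}+\Delta_{Z''}$ is not pseudo-effective. Its MMP yields an end that belongs to $Z'$, and that is equivalent to ours by Lemma~\ref{sarkisov}. We show that this new end is good. Note that $b(\nu')<b(\nu)$ whenever $\nu'$ is a component of $\Delta_{Z_j}$ or a monomial divisor over one of its nodes.

If the new end is a fibration, it is good by definition or is based at a component of $\Delta_{Z_j}$. Suppose that it is a model $Y''$ of rank one. If $\Delta_{Y''}=0$, it is good.

If $\Delta_{Y''}$ is irreducible, the end is based at this component of $\Delta_{Z_j}$. Indeed, every inner divisor is a curve on $Z''$ or is centred at a smooth point of $\Delta_{Z''}$, and log discrepancies do not decrease under the MMP.

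If $\Delta_{Y''}$ has two components, then $Z''\to Y''$ is an isomorphism over their node. There is a non-constant function $s$ with divisor supported on $\Delta_{Y''}$. It is constant on the lines of any cylinder in $Y''\setminus\Delta_{Y''}$. The monomial divisor over the node on which $s$ is non-constant is therefore horizontal. It is not on the cylinder, so it is the section at infinity. The fibration of the cylinder is thus an end based at this divisor.

In each case the induction hypothesis completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{volume}}

The argument uses the ideal of relations between leading terms, as in \cite{LV09}.

\begin{proof}[Proof of Theorem~\ref{volume}]
At each stage, the ring $C=\KK[\mathbf{y}][y_j^{-1}\mid j\text{ frozen}]$ is a localization of $B$, and $\TD$ acts on $\mathbf{y}$ with the same weights as on $\mathbf{x}$. Once all $j\neq i$ are frozen, $c\,\partial/\partial y_i$ is an LND of $C$. So the derivations in the statement are root vectors.

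Conversely, let $\partial$ be a root vector. At each stage we freeze the indices with $\partial y_j=0$, so that $\partial$ is an LND of $C$. Let $I$ be the set of the other indices and put $d_j=\deg_\partial y_j$. If $|I|=1$, then $\partial$ has the required form. Otherwise we find a substitution that lowers $\sum d_j$.

Since $\TD$ preserves the volume, $\Lambda$ has a basis $(1,\ldots,1)$, $(a_1,\ldots,a_n)$, and $v_j=(1,a_j)$. By Lemma~\ref{newton}, the $a_j$, $j\in I$, are distinct. Put $\bar a=\sum d_ja_j/\sum d_j$. Let $w$ be the grading of $C$ with weights $d_j$, and let $\bar\partial$ be the top $w$-homogeneous part of $\partial$. Since $\deg_\partial$ is at most the $w$-degree, $w(\bar\partial)\geq-1$.

The LND $\bar\partial$ can move only the two variables for which $a_j$, $j\in I$, is extreme. Indeed, let $e$ be a vertex of the top face of $\Pi$ with $e_i=-1$, and suppose that $a_i$ is not extreme. Then $v_i=(1-\tau)v_l+\tau(1,\bar a)$ for some $l\in I\setminus\{i\}$ and $0<\tau\leq1$. Let $e'$ be a vertex with $e'_l=-1$. Both $v_l$ and $(1,\bar a)$ are non-positive on $e'-e$, whereas $v_i$ is positive on it. This is a contradiction.

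Let $m$ generate $\{m\in\Lambda\mid\sum d_jm_j=0\}$. Then $m_j=\mu(a_j-\bar a)$ for some $\mu\neq0$. The irreducible elements of $C$ that are homogeneous for both $\TD$ and $w$ are, up to units, the $y_j$, $j\in I$, and the binomials $p=\mathbf{y}^{m^+}-\lambda\mathbf{y}^{m^-}$, $\lambda\in\KK^*$.

Let $J$ be the kernel of the homomorphism from $C$ to the graded ring of $\deg_\partial$ that sends each $y_j$ to its leading term. A $w$-homogeneous $q$ lies in $J$ exactly when $\deg_\partial q<w(q)$. The ideal $J$ is prime, is homogeneous for $\TD$ and $w$, and contains no variable. It is stable under $\bar\partial$ because $w(\bar\partial)\geq-1$.

Suppose that $J=0$. Then $\deg_\partial$ is the $w$-degree, $w(\bar\partial)=-1$, and $\bar\partial$ moves every $y_j$, $j\in I$. Its kernel has transcendence degree $n-1$, so it contains a binomial $p$. Then $\deg_\partial p>0$ and $\deg_\partial(\partial p)<\deg_\partial p-1$, which is impossible. Hence $J=(p)$ for a binomial $p$, and $\bar\partial p=0$.

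Regard $\bar\partial$ as an LND in the two extreme variables, over the algebraic closure of the field generated by the others. By Rentschler's theorem \cite{Fre06}, its kernel is generated by a coordinate. So the square-free binomial $p$ defines a smooth plane curve. This curve passes through the origin, so one of the two variables has exponent one in $p$.

After changing the sign of $m$ if necessary, we have $m_i=1$ with $a_i$ extreme. Then $m_l<1$, and so $m_l\leq0$, for all other $l\in I$. Up to a unit, $p$ is therefore $y_i-\lambda\mathbf{y}^\alpha$ with $\alpha$ as in operation (2). As $p\in J$, this substitution lowers $d_i$.
\end{proof}

We close with a consequence that distinguishes the volume preserving tori. A \emph{coordinate} is the image of $x_1$ under an automorphism of $B$.

\begin{corollary}
Every root vector with respect to a diagonal torus of dimension $n-2$ in $\Aut^*(\AF^n)$ annihilates a homogeneous coordinate. This can fail outside $\Aut^*(\AF^n)$, even for tori whose general orbits are closed.
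\end{corollary}

\begin{proof}
Before the first index $j$ is frozen, all substitutions are automorphisms of $B$. Hence $y_j$ is a coordinate in the kernel.

For the second assertion we use an example of the type found in \cite{Fre97}. Give $x,y,z$ the weights $4,1,-1$ and put $h=xz-y^3$. Start from $x\,\partial/\partial y+3y^2\,\partial/\partial z$, and apply the construction with $K=\KK(h)$, $f=x$, $r=hy+x$ and
$$g=(r^3+h^4)/x=h^3z+3h^2y^2+3hxy+x^2 .$$
The fibres of $h$ are irreducible and reduced, and $g$ is non-constant on each of them. So the new kernel is $\KK[h,g]$. Neither $h$ nor $g$ has a linear term, so this ring contains no coordinate.
\end{proof}

\end{document}
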